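\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The expected Lipschitz multi-utility theorem]
{A short proof of the expected Lipschitz multi-utility theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46N10, 91B06; Secondary 46A22}
\keywords{Bernoulli utility, Lipschitz preorders, incomplete preferences,
Hahn-Banach theorem, Wasserstein metric}

\begin{abstract}
We give a short proof of the theorem of Ok and Weaver that a preorder on the
lotteries with finite first moment over a separable metric space is affine and
Lipschitz exactly when it is represented by a family of Lipschitz Bernoulli
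utilities. The point is that the best constant in their Lipschitz axiom is a
sublinear function of the difference of two lotteries, so that one application
of the Hahn-Banach extension theorem produces the utilities. The proof uses
neither Kantorovich-Rubinstein duality nor any normed space of measures. As an
application, we compare the axiom with that of Levin without using
differentiation.
\end{abstract}

\maketitle

\section{Introduction}

Expected utility theory derives a numerical ranking of lotteries from axioms on
a preference relation $\succsim$. In the theorem of von Neumann and Morgenstern
\cite{vnm} the relation is total, and lotteries are ranked by the expectation
of one function on the prize space $X$. When some lotteries may be
incomparable, as Aumann \cite{aumann} proposed, one looks instead for a family
$\mathcal{U}$ of functions such that
\begin{equation}\label{MU}
p\succsim q\qquad\mbox{iff}\qquad
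\int_X u\,{\rm d}p\geq\int_X u\,{\rm d}q\quad\mbox{for every }u\in\mathcal{U}.
\end{equation}
Dubra, Maccheroni, and Ok \cite{dmo} characterized the relations of this form
when $X$ is a compact metric space and the members of $\mathcal{U}$ are
continuous. Ok and Weaver \cite{ow} then treated an arbitrary separable metric
space, taking as lotteries the set $\Delta_1(X)$ of Borel probability measures
with finite first moment. They introduced a Lipschitz axiom for preorders,
recalled in Section 4.1, and proved that a preorder on $\Delta_1(X)$ is affine
and Lipschitz if and only if (\ref{MU}) holds for a family of Lipschitz,
possibly unbounded, functions.\footnote{This is Theorem 4.6 of \cite{ow}. All
our references to sections and results of that paper follow the arXiv version
of April 2021.}

Their proof, the only one we have found in the literature, takes place in the
normed Kantorovich-Rubinstein space ${\rm KR}(X)$. The Kantorovich-Rubinstein
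duality theorem for separable spaces is needed to relate the norm of this space
to the Wasserstein metric $W_1$ which appears in the axiom. The dual of
${\rm KR}(X)$ is identified by way of the canonical predual of the Lipschitz
space ${\rm Lip}_0(X)$. A rescaling and limiting argument then shows that the
cone generated by $\{p-q:p\succsim q\}$ is closed, after which the cone can be
separated from any point outside it. Leonetti \cite{leonetti} has described
this strategy, which is also that of \cite{dmo}, for general dual pairs; there
the dual pair is given, and the closedness of the cone remains to be proved.

The purpose of this note is to prove the same theorem directly. Once
$\succsim$ and $W_1$ are extended by scaling to positive measures, the largest
constant that the Lipschitz axiom allows for a pair $p,q$ is
\begin{equation*}
\kappa(p-q)=\inf\{W_1(\mu',\nu'):q+\nu'\succsim p+\mu'\}.
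\end{equation*}
Preferences can be added and couplings can be added, so $\kappa$ is sublinear.
Hence there is a linear functional $L\leq\kappa$ with $L(p-q)=\kappa(p-q)$. Its
values on point masses define a 1-Lipschitz utility which respects $\succsim$
and prefers $p$ to $q$ by the amount $\kappa(p-q)$. This is carried out in
Section 4. Besides basic integration theory, the only result we quote is the
algebraic Hahn-Banach theorem. No norm is constructed and no cone is shown to
be closed. Of $W_1$ we use only immediate consequences of its definition, and
not even the triangle inequality.

The two preliminary lemmas, which we prove in full, are versions of familiar
facts. Lemma \ref{integral} reads a Lipschitz function off a linear functional,
an idea that goes back to Arens and Eells \cite{ae} and to Kantorovich and
Rubinstein \cite{kr}; it takes the place of \cite[Theorem 2.3]{ow}. Lemma
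\ref{add} is the usual linearization of an affine preorder, as in
\cite{aumann,dmo,ow}. The Hahn-Banach theorem and the sublinearity of transport
costs are also established tools in transport duality; see Edwards
\cite{edwards} and Savar\'e and Sodini \cite{ss}. Our contribution is to apply
them to the constant in the axiom itself.\footnote{Granting
Kantorovich-Rubinstein duality, $\kappa(p-q)$ is the distance in ${\rm KR}(X)$
from $q-p$ to the cone mentioned above, and this is the distance that Ok and
Weaver bound from below in \cite[Lemma 4.5]{ow}. We never need this
identification.}

Section 5, which plays no part in the proof of the main theorem, contains an
application. We show in a few lines that the axiom of Ok and Weaver agrees with
that of Levin \cite{levin} for affine preorders, a fact obtained in \cite{ow}
from Rademacher's theorem.

\section{Preliminaries on transport costs}

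\subsection{$W_1$ for measures of equal mass}
Throughout, $(X,d)$ is a separable metric space with a fixed point $e\in X$.
Let $M$ be the set of finite positive Borel measures $\mu$ on $X$ with
$\int d(\cdot,e)\,{\rm d}\mu<\infty$, and let $\Delta_1(X)$ be the set of
probability measures in $M$.\footnote{In \cite{ow} the defining condition is
$\int d\,{\rm d}(p\times p)<\infty$. By Tonelli's theorem this makes
$d(\cdot,y)$ integrable for some $y$, and hence for $y=e$. The converse follows
from $d(x,y)\leq d(x,e)+d(y,e)$.} Lipschitz functions on $X$, which are always
taken to be real-valued, are integrable against every member of $M$.

If $\mu,\nu\in M$ have the same mass, a {\it coupling} of them is a positive
Borel measure $\pi$ on $X\times X$ with marginals $\mu$ and $\nu$. We put
\begin{equation*}
W_1(\mu,\nu):=\inf\int_{X\times X}d\,{\rm d}\pi,
\end{equation*}
where $\pi$ ranges over all couplings. This is finite, because a suitable
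multiple of $\mu\times\nu$ is a coupling and $d(x,y)\leq d(x,e)+d(y,e)$. It is
symmetric, and it vanishes when $\mu=\nu$. As couplings can be scaled and
added, we have
\begin{equation}\label{Wsub}
\begin{split}
W_1(t\mu,t\nu)&=tW_1(\mu,\nu)\qquad(t\geq0),\\
W_1(\mu+\mu',\nu+\nu')&\leq W_1(\mu,\nu)+W_1(\mu',\nu').
\end{split}
\end{equation}
If $u$ is 1-Lipschitz, integrating $|u(x)-u(y)|\leq d(x,y)$ against couplings
gives
\begin{equation}\label{easy}
\left|\int_X u\,{\rm d}(\mu-\nu)\right|\leq W_1(\mu,\nu).
\end{equation}

\subsection{Functionals dominated by $W_1$}
We will work in the real vector space
\begin{equation*}
V:=\{\mu-\nu:\mu,\nu\in M\mbox{ and }\mu(X)=\nu(X)\},
\end{equation*}
on which no topology is needed.

\begin{lemma}\label{integral}
Let $L$ be a linear functional on $V$ with $L(p-q)\leq W_1(p,q)$ for all
$p,q\in\Delta_1(X)$. Then $u(x):=L(\delta_x-\delta_e)$ is 1-Lipschitz, and
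$L(p-q)=\int u\,{\rm d}(p-q)$ for all $p,q\in\Delta_1(X)$.
\end{lemma}

\begin{proof}
By symmetry $|L(p-q)|\leq W_1(p,q)$, and in particular
$|u(x)-u(y)|\leq W_1(\delta_x,\delta_y)=d(x,y)$. It remains to show that
$L(p-\delta_e)=\int u\,{\rm d}p$ for each $p\in\Delta_1(X)$. For finitely
supported $p$ this holds by linearity.

In general, take a dense sequence $(x_n)$ in $X$ with $x_1=e$. Let $T_n(x)$ be
the point nearest to $x$ among $x_1,\ldots,x_n$, with ties going to the lowest
index. The map $T_n$ is Borel, and the image $p_n$ of $p$ under it is finitely
supported. The image of $p$ under $x\mapsto(x,T_n(x))$ is a coupling of $p$ and
$p_n$, so by (\ref{easy})
\begin{align*}
\left|L(p-\delta_e)-\int_X u\,{\rm d}p\right|
&=\left|L(p-p_n)-\int_X u\,{\rm d}(p-p_n)\right|\\
&\leq2W_1(p,p_n)\leq2\int_X d(x,T_n(x))\,p({\rm d}x).
\end{align*}
The last integrand tends to $0$ pointwise and is at most $d(x,e)$. Now apply
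the dominated convergence theorem.
\end{proof}

\section{Preliminaries on affine preorders}

A {\it preorder} is a reflexive and transitive relation. Following \cite{ow},
we write $p\oplus_\lambda r:=(1-\lambda)p+\lambda r$, and we call a preorder
$\succsim$ on $\Delta_1(X)$ {\it affine} if
\begin{equation*}
p\succsim q\qquad\mbox{iff}\qquad p\oplus_\lambda r\succsim q\oplus_\lambda r
\end{equation*}
for all $p,q,r\in\Delta_1(X)$ and $\lambda\in[0,1)$.

We extend $\succsim$ to $M$ by declaring that $\mu\succsim\nu$ when $\mu=tp$
and $\nu=tq$ for some $t\geq0$ and some $p,q\in\Delta_1(X)$ with $p\succsim q$.
The extension is a preorder, it is unchanged when both sides are multiplied by
a positive number, and it only compares measures of the same mass.

\begin{lemma}\label{add}
Let $\succsim$ be an affine preorder on $\Delta_1(X)$, and let
$\mu,\nu,\mu',\nu',\sigma\in M$.
\begin{enumerate}
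\item[(a)] $\mu\succsim\nu$ iff $\mu+\sigma\succsim\nu+\sigma$.
\item[(b)] If $\mu\succsim\nu$ and $\mu'\succsim\nu'$, then
$\mu+\mu'\succsim\nu+\nu'$.
\item[(c)] If $\mu\succsim\nu$ and $\mu-\nu=\mu'-\nu'$, then
$\mu'\succsim\nu'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides of (a) fail unless $\mu$ and $\nu$ have a common mass $t$, and both
hold if $t=0$. If $t>0$, then after normalization (a) is the definition of
affinity with $\lambda=\sigma(X)/(t+\sigma(X))$. For (b), use (a) twice to get
$\mu+\mu'\succsim\nu+\mu'\succsim\nu+\nu'$. For (c), note that
$\mu'+\nu=\mu+\nu'\succsim\nu+\nu'$, and cancel $\nu$.
\end{proof}

\section{Lipschitz Bernoulli utilities}

\subsection{The best constant in the Lipschitz property}
Here is the axiom of Ok and Weaver.

\begin{defi}\label{lipdef}
A preorder $\succsim$ on $\Delta_1(X)$ is {\it Lipschitz} if, whenever
$q\succsim p$ fails, some $K>0$ has the property that
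\begin{equation}\label{lipcon}
q\oplus_\lambda q'\succsim p\oplus_\lambda p'\quad\mbox{fails for all }
p',q'\in\Delta_1(X)\mbox{ and }0\leq\lambda<\frac{K}{K+W_1(p',q')}.
\end{equation}
\end{defi}

Let $\succsim$ be any affine preorder on $\Delta_1(X)$, and let
$\xi=\mu-\nu\in V$. Call a pair $(\mu',\nu')\in M\times M$ {\it admissible} for
$\xi$ if
\begin{equation*}
\nu+\nu'\succsim\mu+\mu'.
\end{equation*}
This forces $\mu'(X)=\nu'(X)$, and by Lemma \ref{add}(c) it does not depend on
how $\xi$ is written as $\mu-\nu$. Define
\begin{equation*}
\kappa(\xi):=\inf\{W_1(\mu',\nu'):(\mu',\nu')\mbox{ is admissible for }\xi\}.
\end{equation*}
Thus $\kappa(\mu-\nu)$ measures how far apart two supplements must be if they
are to make $\nu$ at least as good as $\mu$.

\begin{lemma}\label{kappa}
Let $\succsim$ be an affine preorder on $\Delta_1(X)$.
\begin{enumerate}
\item[(a)] For $\mu-\nu\in V$ we have $0\leq\kappa(\mu-\nu)\leq W_1(\mu,\nu)$,
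and $\kappa(\mu-\nu)=0$ if $\nu\succsim\mu$.
\item[(b)] $\kappa$ is sublinear, that is,
$\kappa(\xi+\eta)\leq\kappa(\xi)+\kappa(\eta)$ and $\kappa(t\xi)=t\kappa(\xi)$
for all $\xi,\eta\in V$ and $t\geq0$.
\item[(c)] For $p,q\in\Delta_1(X)$ and $K>0$, condition {\rm(\ref{lipcon})}
holds iff $K\leq\kappa(p-q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The pair $(\nu,\mu)$ is admissible for $\mu-\nu$ by reflexivity, and
$(0,0)$ is admissible if $\nu\succsim\mu$.

(b) By Lemma \ref{add}(b), the sum of pairs admissible for $\xi$ and for $\eta$
is admissible for $\xi+\eta$. For $t>0$, the pairs admissible for $t\xi$ are
exactly $t$ times those admissible for $\xi$. The claim follows from
(\ref{Wsub}), together with $\kappa(0)=0$.

(c) Only values $\lambda\in[0,1)$ occur in (\ref{lipcon}), so we may substitute
$t=\lambda/(1-\lambda)\in[0,\infty)$. The upper bound on $\lambda$ becomes
$tW_1(p',q')<K$, and the relation
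$q\oplus_\lambda q'\succsim p\oplus_\lambda p'$ becomes $q+tq'\succsim p+tp'$.
So (\ref{lipcon}) says that $W_1(tp',tq')\geq K$ whenever $(tp',tq')$ is
admissible for $p-q$. Every admissible pair has this form.
\end{proof}

\subsection{The expected Lipschitz multi-utility theorem}
Write $\mathcal{U}_*$ for the set of all 1-Lipschitz functions $u$ on $X$ such
that $p\succsim q$ implies $\int u\,{\rm d}p\geq\int u\,{\rm d}q$. It contains
the zero function, and by scaling, its members also respect the extension of
$\succsim$ to $M$.

We use the Hahn-Banach theorem in the following form
\cite[Theorem 3.2]{rudin}: a linear functional on a subspace of a real vector
space, dominated there by a real-valued sublinear function on the whole space,
has a linear extension to the whole space which is dominated by the same
function.

\begin{prop}\label{formula}
Let $\succsim$ be an affine preorder on $\Delta_1(X)$. Then for all
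$p,q\in\Delta_1(X)$,
\begin{equation*}
\kappa(p-q)=\max_{u\in\mathcal{U}_*}\int_X u\,{\rm d}(p-q).
\end{equation*}
\end{prop}

\begin{proof}
If $u\in\mathcal{U}_*$ and $q+\nu'\succsim p+\mu'$, then (\ref{easy}) gives
\begin{equation*}
\int_X u\,{\rm d}(p-q)\leq\int_X u\,{\rm d}(\nu'-\mu')\leq W_1(\mu',\nu').
\end{equation*}
Hence $\int u\,{\rm d}(p-q)\leq\kappa(p-q)$.

We now find a $u$ for which equality holds. As $\kappa$ is sublinear and
nonnegative, it dominates the linear functional $t(p-q)\mapsto t\kappa(p-q)$ on
the span of $p-q$. Extend this to a linear functional $L\leq\kappa$ on $V$. By
Lemma \ref{kappa}(a), $L$ satisfies the hypothesis of Lemma \ref{integral}; let
$u$ be the resulting 1-Lipschitz function. Whenever $p'\succsim q'$, we have
\begin{equation*}
\int_X u\,{\rm d}(q'-p')=L(q'-p')\leq\kappa(q'-p')=0.
\end{equation*}
So $u\in\mathcal{U}_*$, and $\int u\,{\rm d}(p-q)=L(p-q)=\kappa(p-q)$.
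\end{proof}

Both directions of the main theorem can be read off from this formula.

\begin{theo}[Ok and Weaver]\label{main}
Let $X$ be a separable metric space. A preorder $\succsim$ on $\Delta_1(X)$ is
affine and Lipschitz if and only if {\rm(\ref{MU})} holds, for all
$p,q\in\Delta_1(X)$, with some nonempty family $\mathcal{U}$ of Lipschitz
functions on $X$.
\end{theo}

\begin{proof}
Suppose $\succsim$ is affine and Lipschitz. Every member of $\mathcal{U}_*$
respects $\succsim$ by definition. If $q\succsim p$ fails, then
$\kappa(p-q)>0$ by Lemma \ref{kappa}(c), so Proposition \ref{formula} supplies
a $u\in\mathcal{U}_*$ with $\int u\,{\rm d}p>\int u\,{\rm d}q$. Thus (\ref{MU})
holds with $\mathcal{U}=\mathcal{U}_*$.

Conversely, suppose (\ref{MU}) holds for a family $\mathcal{U}$ of Lipschitz
functions. Then $\succsim$ is affine, since integrals are linear in the
measure. If $q\succsim p$ fails, then $\int u\,{\rm d}(p-q)>0$ for some
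$u\in\mathcal{U}$. A positive multiple of $u$ lies in $\mathcal{U}_*$, so
$\kappa(p-q)>0$ by Proposition \ref{formula}. By Lemma \ref{kappa}(c), we may
take $K=\kappa(p-q)$ in Definition \ref{lipdef}.
\end{proof}

We also recover the version for total preorders \cite[Corollary 4.7]{ow}.

\begin{coro}
If $\succsim$ is a total, affine, and Lipschitz preorder on $\Delta_1(X)$, then
{\rm(\ref{MU})} holds with $\mathcal{U}=\{u\}$ for a single Lipschitz function
$u$.
\end{coro}

\begin{proof}
If all lotteries are indifferent, take $u=0$. Otherwise there are
$p',q'\in\Delta_1(X)$ and $u\in\mathcal{U}_*$ with
$\int u\,{\rm d}(q'-p')>0$. Suppose $q\succsim p$ fails, and choose $t>0$ with
$tW_1(p',q')<\kappa(p-q)$. Then $(tp',tq')$ is not admissible for $p-q$. As
$\succsim$ is total, $p+tp'\succsim q+tq'$, and therefore
$\int u\,{\rm d}(p-q)\geq t\int u\,{\rm d}(q'-p')>0$.
\end{proof}

\section{Application: Lipschitz preorders of Levin type}

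A function $F:\Delta_1(X)\to\mathbb{R}$ is {\it $\succsim$-increasing} if
$p\succsim q$ implies $F(p)\geq F(q)$. A preorder $\succsim$ on $\Delta_1(X)$
is {\it Lipschitz in the sense of Levin} \cite{levin} if, whenever
$q\succsim p$ fails, some $\succsim$-increasing, $W_1$-Lipschitz function $F$
satisfies $F(p)>F(q)$. Here $F$ need not be affine. Ok and Weaver prove the
next result by differentiating $F$ on finite-dimensional sets and passing to a
weak* limit \cite[Section 4.7]{ow}. With $\kappa$ at hand, a telescoping sum is
enough.

\begin{theo}[Ok and Weaver]
For affine preorders on $\Delta_1(X)$, the Lipschitz property of Definition
\ref{lipdef} is equivalent to that of Levin.
\end{theo}

\begin{proof}
The first property implies the second by Theorem \ref{main} and (\ref{easy}).
For the converse, by Lemma \ref{kappa}(c) it suffices to show that
$F(p)-F(q)\leq\kappa(p-q)$ for every $\succsim$-increasing 1-Lipschitz $F$.
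Suppose $q+\nu'\succsim p+\mu'$, and let $t$ be the common mass of $\mu'$ and
$\nu'$. For $n\geq1$ and $0\leq k\leq n$, put
\begin{equation*}
p_k:=\frac{kp+(n-k)q+\mu'}{n+t}\qquad\mbox{and}\qquad
q_k:=\frac{kp+(n-k)q+\nu'}{n+t}.
\end{equation*}
For $k<n$ we have $q_k\succsim p_{k+1}$ by Lemma \ref{add}(a), so by
(\ref{Wsub})
\begin{equation*}
F(p_{k+1})\leq F(q_k)\leq F(p_k)+\frac{W_1(\mu',\nu')}{n+t}.
\end{equation*}
Summing over $k$ gives $F(p_n)-F(p_0)\leq W_1(\mu',\nu')$. Again by
(\ref{Wsub}), $W_1(p_n,p)\leq W_1(\mu',tp)/(n+t)$ and
$W_1(p_0,q)\leq W_1(\mu',tq)/(n+t)$. Letting $n\to\infty$, we obtain
$F(p)-F(q)\leq W_1(\mu',\nu')$, and it remains to take the infimum over
admissible pairs.
\end{proof}

\end{document}
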